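# Exact speed of the light cone after quantum quenches of a Bose gas in the Aubry-André potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast density correlations spread in a lattice Bose gas with an Aubry-André potential of strength λ, described by Bogoliubov theory on the infinite chain. For every λ and every repulsion, the optimal light-cone speed obeys a variational principle and is at least the sound speed, which never vanishes. At strong interaction the two speeds are exactly equal, even far above the single-particle localization threshold. At weak interaction the front is supersonic, and we obtain its leading dependence on λ. This is generically quadratic, but becomes linear at a Bragg resonance.

## I. Introduction

After a sudden quench, correlations in a lattice system build up inside a cone. Lieb and Robinson proved that the speed of this cone is finite [1]. In homogeneous systems it is set by the fastest quasiparticles [2], as confirmed in detail for the Bose-Hubbard chain [3]. An incommensurate potential opens a dense set of gaps, and the maximal group velocity can no longer be read off a smooth band.

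Lo Gullo and Dell'Anna [4] studied this problem for bosons in the Aubry-André potential, using Bogoliubov theory on 100 sites. They found a front whose speed appeared independent of λ at the larger interactions, and fast signals that faded with increasing λ at the smaller ones. They gave a formula for the speed only at λ = 0.

Related work has located mobility edges of the Bogoliubov modes numerically and perturbatively [5,6], and has computed the sound speed in weak potentials [7,8]. On the rigorous side, there are general upper bounds on the speed for harmonic lattices [9], and lower bounds for periodic and quasiperiodic XY chains [10,11]. We know of no published determination of the optimal speed for a quasiperiodic Bose gas.

In this work we prove matching upper and lower bounds. Set the hopping to J = 1 and let g = νU, with ν the filling. Call v the optimal cone speed and c the sound speed.

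1. For all λ ≥ 0 and g > 0, v is given by the variational principle (6), and **v ≥ c > 0**.
2. There is an absolute constant C\* such that **v = c whenever g ≥ 3 + C\*λ**. The number 3 cannot be lowered.
3. For 0 < g < 3, apart from two values of g, **v = v₀ + b(g)λ² + O(λ³)**, with v₀ and b(g) explicit.
4. At the exceptional value g₁ ≈ 1.27, **v decreases linearly in λ**, with an explicit slope.

The proofs use three classical tools: exponential deformation [12], applied to light cones for instance in Ref. [13]; the correctors of homogenization theory [14]; and the iteration of Dinaburg and Sinai [15].

## II. Model and method

We consider the Bose-Hubbard chain

$$\hat{\mathcal H}=-\tfrac12\sum_n(\hat b_n^\dagger\hat b_{n+1}+{\rm h.c.})+\sum_nV_n\hat n_n+\tfrac U2\sum_n\hat n_n(\hat n_n-1),$$

with $V_n=\lambda\cos\vartheta_n$ and $\vartheta_n=\theta+nQ$. Here $Q=2\pi(2-\tau)\approx2.400$, with τ the golden ratio, so that $|e^{i\ell Q}-1|\ge{\rm const}/|\ell|$ for integers $\ell\ne0$. All results hold for every θ. An overline denotes the average over ϑ, which for continuous functions equals the spatial average.

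Write $\hat b_n=\phi_n/\sqrt U+(\hat x_n+i\hat p_n)/\sqrt2$, and let $\hat e$ be the kinetic operator with symbol $e(k)=1-\cos k$. The condensate solves

$$(\hat e+V-\mu+\phi^2)\phi=0,\qquad \overline{\phi^2}=g.\tag{1}$$

The Bogoliubov Hamiltonian is

$$\hat H=\tfrac12(\hat x\cdot L\hat x+\hat p\cdot K\hat p),\qquad K=\hat e+V-\mu+\phi^2,\qquad L=K+2\phi^2.\tag{2}$$

Let ∇ and M be the difference and the mean of neighboring sites, both taking values on bonds. Equation (1) gives

$$K=D^*D,\qquad D=w^{1/2}\nabla\phi^{-1},\qquad w_{n+1/2}=\tfrac12\phi_n\phi_{n+1}.$$

In particular $L\ge2\inf\phi^2$.

A suitable condensate exists for all parameters, by the standard argument for Fisher-KPP steady states (compare Ref. [16]). Let μ exceed the bottom $E_0$ of the spectrum of $\hat e+V$. Intervals with lowest Dirichlet eigenvalue below μ occur with bounded gaps. Small multiples of their ground states are subsolutions, and a large constant is a supersolution. Monotone iteration gives a solution above all these subsolutions. Since the equation implies $\phi_{n\pm1}\le C\phi_n$, we have $\inf\phi>0$.

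The ratio $y$ of two such solutions obeys $\nabla^*w\nabla y+\phi^4(y^2-1)y=0$, so $y=1$ by the maximum principle. Uniqueness and compactness make $\phi_n$ a continuous function of $\vartheta_n$ and μ. The implicit function theorem gives $\partial_\mu\phi=L^{-1}\phi>0$. Finally, $g^2\le\overline{\phi^4}\le(\mu-E_0)g$ and $\inf\phi^2\ge\mu-\lambda$. Hence each $g>0$ is attained exactly once.

With $q=Dp$, the equations of motion are $\dot x=D^*q$ and $\dot q=-DLx$. The vector $\psi=(\xi,\zeta)=(L^{1/2}x,iq)$ therefore evolves unitarily:

$$i\dot\psi=A\psi,\qquad A=\begin{pmatrix}0&B^*\\B&0\end{pmatrix},\qquad B=DL^{1/2}.\tag{3}$$

Since $L$ is tridiagonal and strictly positive, the entries of $L^{\pm1/2}$ and of $A$ decay exponentially away from the diagonal [12]. Let $X$ be the position, equal to $n$ on sites and $n+\frac12$ on bonds. The velocity operator $W=i[A,X]$ is bounded.

Below, $\mathcal W$ is the Banach algebra of functions of ϑ with norm $\sum_\ell|\hat f_\ell|e^{|\ell|}$. Constants $C$ may change from line to line.

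## III. Quantum quenches

As in Ref. [4], we neglect the motion of the condensate. After a quench in $U$ or λ, the fluctuations evolve with Eq. (2) at the final parameters. The density fluctuation is $\delta\hat n_i=\sqrt{2/U}\,\phi_i\hat x_i$. Putting $\mathcal C(t)=\cos(t\sqrt{KL})$, we have

$$[\delta\hat n_i(t),\delta\hat n_j]=-\frac{2i}{U}\phi_i\phi_jR_{ij}(t),\qquad R(t)=\int_0^t\mathcal C(t')\,dt'\,K.\tag{4}$$

We define $v$ as the infimum of all $u>0$ for which there are $C,a>0$ with

$$|R_{ij}(t)|\le Ce^{-a(|i-j|-u|t|)}\quad\text{for all }i,j,t.\tag{5}$$

This speed governs the connected correlator $\mathcal G_{ij}(t,t')$ of $\delta\hat n_i(t)$ and $\delta\hat n_j(t')$. Since Eq. (4) fixes the imaginary part of $\mathcal G_{ij}(t,0)$, no initial state gives this function a narrower cone.

Conversely, we show below that (5) holds for the whole propagator when $u>v$. If the initial correlations decay exponentially, $\mathcal G_{ij}(t,t')$ is therefore exponentially small for $|i-j|>u(|t|+|t'|)$. In particular, equal-time correlations spread at speed at most $2v$. For a gapless initial state, the correlator outside these cones also inherits the tails already present at $t=0$.

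Call a sequence of unit vectors ψ a *wave train* of frequency ω if $\|(A-\omega)\psi\|\to0$ and $\langle\psi,W\psi\rangle$ converges. The limit $\mathcal V$ is its velocity. We write ≐ for equality up to terms that vanish along the sequence. Complex conjugation reverses $\mathcal V$, and $\zeta\to-\zeta$ reverses both ω and $\mathcal V$. The variational principle is

$$\boxed{v=\bar v:=\sup_{\text{wave trains}}|\mathcal V|.}\tag{6}$$

To prove it, set $A_a=e^{aX}Ae^{-aX}=A+iaW+O(a^2)$, which is analytic for small $|a|$. As $t\to+\infty$, the norm $\|e^{-itA_a}\|$ grows at the exponential rate $\Lambda(a)=\max\operatorname{Im}\sigma(A_a)$.

*Upper bound.* A spectral point $\omega_a+i\Lambda(a)$ lies on the boundary of the spectrum. It thus has a unit approximate eigenvector $\psi_a$ with error at most $a^2$. This gives

$$\Lambda(a)=a\langle\psi_a,W\psi_a\rangle+O(a^2),\qquad\|(A-\omega_a)\psi_a\|=O(a).$$

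Along subsequences $a\to0$, the $\psi_a$ form wave trains. So for $u>\bar v$ we have $\Lambda(\pm a)<ua$ for some $a>0$. This gives (5) for the entries of $e^{-itA}$, with negative times following by conjugation. Up to a phase, $R$ is a block of $e^{-itA}$ multiplied by $L^{-1/2}$ and $D$. Hence $v\le\bar v$.

*Lower bound.* Suppose (5) holds. Since $R(t)$ is uniformly bounded, it also holds for every smaller $a$. We have $\mathcal C(t)=1-\int_0^tR(t')L\,dt'$. The other blocks of the propagator follow from $\mathcal C$ by time integration and multiplication by $D$, $D^*$ and powers of $L$. So $e^{-itA}$ obeys (5) for all small $a$, and the Schur test gives $\Lambda(a)\le ua$.

Now fix $t>0$ and let $h(a)=\ln\|e^{-itA_a}\|$. This function is convex by the three-lines theorem, and $h(0)=0$. Moreover,

$$e^{-itA_a}=e^{-itA}\Big(1+a\int_0^te^{it'A}We^{-it'A}dt'\Big)+O(a^2).$$

Testing on a wave train gives $h'(0^+)\ge t\mathcal V$. Convexity then gives $h(a)\ge at\mathcal V$ for every $t$, so $\Lambda(a)\ge a\mathcal V$. Hence $u\ge\bar v$, which proves (6).

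We will use (6) in hydrodynamic variables. Define

$$m=\phi^{-1}Lx,\qquad j=w^{1/2}\zeta,\qquad S=\phi^{-1}L\phi^{-1},\qquad T=S^{-1}.$$

These are the local chemical potential, the current, and the inverse and direct compressibility kernels. A wave train satisfies

$$\nabla m\doteq\omega j/w,\qquad\nabla^*j\doteq\omega Tm.\tag{7}$$

To compute its velocity, use $[B,X]=w^{1/2}M\phi^{-1}L^{1/2}+D[L^{1/2},X]$ and $D^*\zeta\doteq\omega x$. The second term contributes $\omega\langle x,i[L,X]x\rangle=-\omega\langle m,i[T,X]m\rangle$ to $\langle\psi,W\psi\rangle$. Therefore $\mathcal V\doteq\mathcal F/\mathcal N$, with

$$\mathcal F=2\operatorname{Re}\langle j,iMm\rangle-\omega\langle m,i[T,X]m\rangle,\qquad\mathcal N=\langle m,Tm\rangle+\langle j,j/w\rangle.\tag{8}$$

## IV. Correlation functions

### A. Periodic case (λ = 0)

Here $A$ and $W$ are commuting Fourier multipliers, with eigenvalues $\pm\omega_0(k)$ and $\pm\omega_0'(k)$. Writing $s=\sin^2(k/2)$,

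$$\omega_0^2=e(e+2g),\qquad(\omega_0')^2=\frac{(1-s)(g+2s)^2}{g+s}.$$

The logarithm of the last expression is strictly concave in $s$. For $g\ge3$ its maximum is at $k=0$. For $g<3$ it has a nondegenerate maximum at $k_m$, where

$$\sin^2\frac{k_m}2=\frac{1-3g+\sqrt{1+6g+5g^2}}4.\tag{9}$$

Thus $v$ equals $v_0=\max\omega_0'$. This is the result of Ref. [4], up to a misprint in its formula for $k_m$. Note that $v_0>\sqrt g$ for $g<3$, and that $k_m$ decreases from π/2 to 0 as $g$ goes from 0 to 3.

### B. Arbitrary λ and U

The function $T1=\phi L^{-1}\phi=\frac12\partial_\mu\phi^2$ has average $\kappa=\frac12dg/d\mu$. Let $w_h=1/\overline{w^{-1}}$. The sound speed is given by

$$c^2=\frac{w_h}\kappa=\frac{d\mu/dg}{\overline{(\phi_n\phi_{n+1})^{-1}}}>0.\tag{10}$$

This is the usual ratio of stiffness to compressibility, with Leggett's harmonic mean for the stiffness [17].

Choose for $m$ a normalized smooth envelope of diverging width, and set $j=i\beta Mm$ with β real. By (7) this is a wave train of frequency zero. Equation (8) gives

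$$\mathcal V=\frac{2\beta}{\kappa+\beta^2/w_h},$$

which equals $c$ for $\beta^2=\kappa w_h$. Hence

$$\boxed{v\ge c>0\quad\text{for all }\lambda\ge0,\ g>0.}\tag{11}$$

Within Bogoliubov theory the cone never collapses, although $c$ may be very small.

### C. Strong interaction

We now prove that, for an absolute constant $C_*$,

$$\boxed{v=c\quad\text{if}\quad g\ge3+C_*\lambda.}\tag{12}$$

We must bound the velocity at all frequencies, including those inside the dense set of gaps and at their edges. The key point is that the modulation changes the flux-to-energy ratio only by $O(\omega^2)$ once the exact averages κ and $w_h$ are extracted. Lattice dispersion then compensates for this change.

*The condensate.* Put $\varepsilon=\lambda/g$ and $\phi=\sqrt g f$. Equation (1) becomes

$$g^{-1}\hat ef+(\varepsilon\cos\vartheta-\mu/g+f^2)f=0,\qquad\overline{f^2}=1.$$

At $\varepsilon=0$, its linearization multiplies the nonzero harmonics by $2+e(\ell Q)/g\ge2$. The constraint fixes the zero harmonic. The contraction principle therefore gives $\|f-1\|_{\mathcal W}\le C\varepsilon$ for small ε, uniformly in $g$. The solution is analytic in ε, and its coefficient of order $p$ has only harmonics $|\ell|\le p$.

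In this subsection we measure $w$, $T$ and $j$ in units of $g/2$, $1/2$ and $\sqrt g/2$, and frequencies and velocities in units of $\sqrt g$. Equations (7) and (8) and the relation $c^2=w_h/\kappa$ keep their form, with

$$w=f_nf_{n+1},\qquad S=1+\frac1{4g}f^{-2}\nabla^*w\nabla f^{-2}.$$

Use the algebra norm $\sum_d(1+|d|)^2\|O_{n,n+d}\|_{\mathcal W}$ for operators $O$. The multiplier $T_0(k)=(1+s/g)^{-1}$ is bounded in this norm uniformly for $g\ge3$, since its Neumann series in the shifts has ratio at most 4/7. It follows that κ and $w_h$ are $1+O(\varepsilon)$, and that

$$\mathcal E=T-\kappa T_0=O(\varepsilon),\qquad\overline{\mathcal E1}=0.$$

Take a wave train with $\mathcal N=1$. All estimates below hold in the limit along the train, with absolute constants. By (7),

$$C^{-1}\omega^2\le\|\nabla m\|^2+\|\nabla^*j\|^2\le C\omega^2.\tag{13}$$

*Oscillating coefficients.* We claim that for every real $F\in\mathcal W$ with zero mean,

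$$\Big|\sum F|m|^2\Big|+\Big|\sum F|j|^2\Big|\le C\|F\|_{\mathcal W}\,\omega^2.\tag{14}$$

Introduce $P=\nabla^*w\nabla$ on sites and $P'=\nabla S\nabla^*$ on bonds. Both are real, symmetric and of finite range, and both annihilate constants. By (7), $Pm\doteq\omega^2Tm$ and $P'j\doteq\omega^2j/w$.

The equations $P\chi=F$ and $P'\chi=F$ have solutions with $\|\chi\|_\infty\le C\|F\|_{\mathcal W}$. For the first, write $F=\nabla^*F_1$ and solve $\nabla\chi=(F_1+\beta)/w$. For the second, write $F=\nabla F_1$ and solve $\nabla^*\chi=T(F_1+\beta)$. In each case the constant β is chosen to remove the mean. Each of the two inversions of a difference operator costs a factor $C|\ell|$, which the exponential weight absorbs.

Now $\sum F|m|^2=\sum\chi\,P|m|^2$, and

$$(P|m|^2)_n=2\operatorname{Re}\,\bar m_n(Pm)_n+\sum_{n'}P_{nn'}|m_{n'}-m_n|^2.$$

The $\ell^1$ norm of the right side is $O(\omega^2)$. The same identity holds for $P'$ and $j$, which proves (14).

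*Energy.* We have

$$\langle m,\mathcal Em\rangle=\sum_n(\mathcal E1)_n|m_n|^2-\tfrac12\sum_{n,n'}\mathcal E_{nn'}|m_n-m_{n'}|^2.$$

Apply (13), and apply (14) to $\mathcal E1$ and to $1/w-1/w_h$. This gives

$$\mathcal N_0:=\kappa\langle m,T_0m\rangle+\|j\|^2/w_h=1+O(\varepsilon\omega^2).\tag{15}$$

*Flux.* First,

$$\langle m,i[\mathcal E,X]m\rangle=-\sum_{n,n'}\mathcal E_{nn'}(n'-n)\operatorname{Im}\,\bar m_n(m_{n'}-m_n)=O(\varepsilon|\omega|).$$

Next, $i[T_0,X]$ has symbol $-T_0^2\sin k/(2g)$. Using $\omega\kappa T_0m\doteq\nabla^*j-\omega\mathcal Em$ and $\|(\sin k)m\|\le\|\nabla m\|$, we get

$$-\omega\kappa\langle m,i[T_0,X]m\rangle=\operatorname{Re}\Big\langle\nabla^*j,\frac{T_0\sin k}{2g}m\Big\rangle+O(\varepsilon\omega^2).$$

The symbols of ∇ and $M$ are $2i\sin(k/2)$ and $\cos(k/2)$. Therefore

$$\mathcal F=2\operatorname{Re}\langle j,iM(1+2s/g)T_0m\rangle+O(\varepsilon\omega^2).\tag{16}$$

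*Comparison.* Apply $2|ab|\le|a|^2+|b|^2$ to (16) in Fourier space:

$$|\mathcal F|\le c\int\frac{dk}{2\pi}\,u(k)\Big(\kappa T_0|\hat m|^2+\frac{|\hat j|^2}{w_h}\Big)+C\varepsilon\omega^2,\qquad u^2=\frac{(1-s)(1+2s/g)^2}{1+s/g}.$$

With $\delta=1-3/g\ge0$, direct expansion gives

$$(1+s/g)(1-\delta s-u^2)=\Big(\frac3g-\frac1{g^2}\Big)s^2+\frac{4s^3}{g^2}\ge0.$$

Hence $u\le1-\delta s/2$. Since $\nabla^*\nabla$ has symbol $4s$, Eqs. (13) and (15) yield

$$|\mathcal V|\le c-\big(C^{-1}\delta-C\varepsilon\big)\omega^2.$$

For $\delta\ge C_*\varepsilon$ with $C_*$ large, ε is small and the bracket is nonnegative. This condition is precisely $g\ge3+C_*\lambda$. Together with (6) and (11), this proves (12).

Equation (12) is exact in λ. For large $g$ it covers potentials far above the localization threshold λ = 1.

To display the dependence on λ, put $E=e(Q)$ and $\alpha=\lambda/(E+2g)$, and return to the original units. Equation (1) gives

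$$f=1-\alpha\cos\vartheta+O(\lambda^2),\qquad\overline f=1-\alpha^2/4+O(\lambda^4),\qquad\mu=g-E\alpha^2/2+O(\lambda^4).$$

Inserting these in (10), we find at fixed $g$

$$c^2=g\Big[1-\alpha^2\Big(\frac{4g}{E+2g}-\frac E2\Big)+O(\lambda^4)\Big].\tag{17}$$

This is the lattice analogue of the shift found in Refs. [7,8]. For $g>3$ the shift is negative, so a weak potential strictly slows the front.

### D. Weak interaction and weak potential

Fix $0<g<3$ and let $\lambda\to0$. Let $g_1\approx1.27$ and $g_2\approx2.30$ be the values at which Eq. (9) gives $2k_m=Q$ and $2k_m=2\pi-2Q$. Write $e_\pm=e(k\pm Q)$ and $\omega_\pm=\omega_0(k\pm Q)$, and define

$$\omega_2(k)=\frac1{8\omega_0(E+2g)^2}\Big[4E(e+g)-\sum_\pm\frac{(e+2g)(e_\pm+2g)E^2+2\omega_0^2E(E-4g)+ee_\pm(E-4g)^2}{\omega_\pm^2-\omega_0^2}\Big].\tag{18}$$

We prove that

$$\boxed{v=v_0+\omega_2'(k_m)\lambda^2+O(\lambda^3),\qquad g\ne g_1,g_2.}\tag{19}$$

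Perturbation theory alone does not establish (19), because $v$ is an infinite-time quantity. We need an upper bound that holds at every frequency, and an exact travelling wave that attains it.

*Restricting the frequency.* The operators $A$ and $W$ converge in norm as $\lambda\to0$. By a diagonal argument, any limit of frequencies and velocities is realized by a wave train at λ = 0. So only $|\omega|$ in a small fixed neighborhood of $\omega_0(k_m)$ can give $|\mathcal V|$ close to $v_0$.

*Transfer matrix.* For such $\omega>0$, put $y=Lx/\omega$. Wave trains correspond to approximate solutions of

$$Lx=\omega y,\qquad Ky=\omega x,\tag{20}$$

through $\psi\doteq(L^{1/2}x,Dy)$. Their norm is $2\omega\operatorname{Re}\langle x,y\rangle$, and their flux is $\omega\langle x,i[L,X]x\rangle+\omega\langle y,i[K,X]y\rangle$.

Set $Z_n=(x_n,y_n)$ and $Y_n=(Z_n,Z_{n-1})$. With $\sigma_i$ the Pauli matrices, Eq. (20) reads $Y_{n+1}=\mathsf T(\vartheta_n)Y_n$, where

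$$\mathsf T=\begin{pmatrix}2\,{\rm diag}(L_{nn},K_{nn})-2\omega\sigma_1&-1\\1&0\end{pmatrix}.$$

This matrix preserves the Hermitian form $\Phi(Y,Y')=(Z_{n-1}^*Z_n'-Z_n^*Z_{n-1}')/2i$. It also satisfies $\Phi(\mathsf TY,\partial_\omega\mathsf T\,Y)=2i\operatorname{Re}\bar x_ny_n$. Hence

$$\mathcal V\doteq\frac{\sum_n\Phi(Y_n,Y_n)}{-i\sum_n\Phi(\mathsf TY_n,\partial_\omega\mathsf T\,Y_n)}.\tag{21}$$

At λ = 0 the eigenvalues of $\mathsf T$ are $e^{\pm ik_0}$, where $\omega_0(k_0)=\omega$, and two real numbers off the unit circle. The implicit function theorem in $\mathcal W$ block-diagonalizes the recursion for small λ. Indeed, the linearized maps $\Xi\mapsto\mathsf T_a\Xi(\vartheta)-\Xi(\vartheta+Q)\mathsf T_b$ are invertible, because different blocks have eigenvalues of different moduli.

The expanding and contracting components of a wave train vanish in $\ell^2$, since their scalar recursions are boundedly invertible. On the remaining plane choose a frame $\mathsf F$ with complex conjugate columns, in which Φ equals $\sigma_3$. Then $Y_n\doteq\mathsf F(\vartheta_n)z_n$, with

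$$z_{n+1}\doteq\mathsf C(\vartheta_n)z_n,\qquad\mathsf C\in SU(1,1),\qquad\mathsf C|_{\lambda=0}=e^{ik_0\sigma_3}.$$

All these matrices are analytic in ω and λ. Their coefficients of order $\lambda^p$ have only harmonics $|\ell|\le p$.

Differentiate $\mathsf T\mathsf F(\vartheta)=\mathsf F(\vartheta+Q)\mathsf C$ in ω and insert the result in (21). The terms containing $\partial_\omega\mathsf F$ telescope. In any such frame, therefore,

$$\mathcal V\doteq\frac{\|z^+\|^2-\|z^-\|^2}{\sum_nz_n^*(-i\sigma_3\mathsf C^{-1}\partial_\omega\mathsf C)z_n}.\tag{22}$$

*Upper bound.* A change of frame removes the harmonic $\ell$ of a perturbation of $e^{ik_0\sigma_3}$. The divisors are $e^{i\ell Q}-1$ on the diagonal and $e^{i(\ell Q\mp2k_0)}-1$ off it. For $g\ne g_1,g_2$ and $|\ell|\le2$, only the diagonal mean has a vanishing divisor. Two steps thus give

$$\mathsf C=e^{i\varrho(\omega,\lambda)\sigma_3}+O(\lambda^3),$$

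and by analyticity this estimate may be differentiated in ω. Equation (22) becomes

$$\mathcal V\doteq\frac{\|z^+\|^2-\|z^-\|^2}{\|z\|^2\,\partial_\omega\varrho}+O(\lambda^3).\tag{23}$$

The first column of $\mathsf F(\vartheta_n)$, multiplied by $e^{i\varrho n}$, solves (20) up to $O(\lambda^3)$. So $k=\varrho$ and ω are related by ordinary perturbation theory through second order. Omitting second-order terms of zero mean and higher orders,

$$K=\hat e+E\alpha\cos\vartheta+\tfrac12E\alpha^2,\qquad L=\hat e+2g+(E-4g)\alpha\cos\vartheta+\tfrac12E\alpha^2.$$

The unperturbed amplitudes satisfy $x^2:xy:y^2=e:\omega_0:(e+2g)$. Eliminating the components at $k\pm Q$ gives

$$2xy\,\delta\omega=\tfrac12E\alpha^2(x^2+y^2)-\frac{\alpha^2}4\sum_\pm\frac{e_\pm(E-4g)^2x^2+2\omega_0E(E-4g)xy+(e_\pm+2g)E^2y^2}{\omega_\pm^2-\omega_0^2}.$$

That is, $\delta\omega=\lambda^2\omega_2(k)$. Hence $1/\partial_\omega\varrho=\omega_0'(k)+\lambda^2\omega_2'(k)+O(\lambda^3)$. The maximum of $\omega_0'$ is nondegenerate, so (23) gives the upper bound in (19).

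*An exact travelling wave.* We use the following form of the argument of Ref. [15]. Suppose that $\gamma\le1$ and

$$|e^{i(\ell Q-2k)}-1|\ge\gamma(1+|\ell|)^{-2}\quad\text{for all integers }\ell.\tag{24}$$

Suppose also that $\mathsf C$ has rotation number $k$ and lies within η of $e^{ik\sigma_3}$ in $\mathcal W$. *If η/γ is small enough, a change of frame $1+O(\eta/\gamma)$ turns $\mathsf C$ into $e^{ik\sigma_3}$ exactly.*

The rotation number [18] is the mean advance per site of $\arg z^+$ for real solutions. It is continuous in $\mathsf C$ and invariant under changes of frame near the identity. For any ϱ, it differs from ϱ by $O(\sup\|\mathsf C-e^{i\varrho\sigma_3}\|)$.

To prove the statement, write $\mathsf C=e^{ik\sigma_3}e^N$. Let $N_0$ be the diagonal mean of $N$, and let $\|\cdot\|_r$ be the norm with weight $e^{r|\ell|}$. By (24), the equation

$$e^{-ik\sigma_3}\Xi(\vartheta+Q)e^{ik\sigma_3}-\Xi(\vartheta)=N-N_0$$

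has a solution with $\|\Xi\|_{r-d}\le C\gamma^{-1}d^{-2}\|N\|_r$. In the frame $e^\Xi$ the matrix becomes

$$e^{ik\sigma_3+N_0}\big[1+O(\|N\|\|\Xi\|+\|N\|^2)\big].$$

Invariance of the rotation number forces $N_0$ to be of the same order as the error. The new perturbation therefore obeys $\|N_{\rm new}\|_{r-d}\le C\gamma^{-1}d^{-2}\|N\|_r^2$. Iterating with $d=\frac14,\frac18,\dots$ converges quadratically, and the generators sum to $O(\eta/\gamma)$.

*Lower bound.* The values of $k\in[0,\pi]$ that violate (24) have measure $O(\gamma)$. Take $\gamma=\lambda^{3/2}$ and an admissible $k=k_m+O(\gamma)$. By continuity, choose ω with rotation number $k$. Then $\varrho=k+O(\lambda^3)$ and $\eta=O(\lambda^3)$.

We obtain a bounded exact solution with $|z_n^-/z_n^+|=O(\lambda^{3/2})$. Multiplied by widening smooth envelopes, it gives a wave train. By (23) its velocity is $\omega_0'(k)+\lambda^2\omega_2'(k)+O(\lambda^3)$. Since $(k-k_m)^2=O(\lambda^3)$, this completes the proof of (19).

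At $g=g_2$, the same proof with one change of frame and $\gamma=\lambda$ gives $v=v_0+O(\lambda^2)$.

The coefficient $b(g)=\omega_2'(k_m)$ is analytic on $(0,3)$ except for a double pole at $g_1$. It therefore vanishes at most at isolated values of $g$.

### E. Bragg resonance

At $g=g_1$ the fastest wave, $k_m=Q/2$, is reflected at first order. We show that

$$\boxed{v=v_0-\lambda\,\frac{|E(e+g)-2ge|}{2\omega_0(E+2g)}\sqrt{\frac{|\omega_0'''|}{v_0}}+o(\lambda),}\tag{25}$$

with all quantities evaluated at $k=Q/2$.

One change of frame removes all first-order terms except the resonant off-diagonal harmonic. A further rotation by $e^{i\vartheta_n\sigma_3/2}$ gives

$$\mathsf C=e^{i\Delta\sigma_3}\exp\Big[\lambda\begin{pmatrix}0&\Gamma\\\bar\Gamma&0\end{pmatrix}\Big]+O(\lambda^2),\qquad\Delta=k_0(\omega)-Q/2.\tag{26}$$

To find Γ, repeat the computation leading to (22) with $\partial_\lambda$ in place of $\partial_\omega$. At Δ = 0 the telescoping terms have no resonant harmonic, and

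$$\lambda|\Gamma|=\frac\alpha2\,\frac{|(E-4g)x^2+Ey^2|}{(x^2+y^2)\sin k}.$$

Since $v_0=(e+g)\sin k/\omega_0$, the first fraction in (25) equals $v_0|\Gamma|$.

Normalize $\|z\|=1$, and put $\Pi=2\|z^+\|\|z^-\|$ and $\varkappa=|\omega_0'''|/v_0$. Equation (22) gives

$$|\mathcal V|\doteq v_0\big(1-\tfrac12\varkappa\Delta^2+O(\Delta^3)\big)\sqrt{1-\Pi^2}+O(\lambda\Pi+\lambda^2).\tag{27}$$

The inner product $\langle z^+,z^-\rangle$ is invariant under a shift of the lattice. By (26),

$$(e^{2i\Delta}-1)\langle z^+,z^-\rangle\doteq\lambda\bar\Gamma+O(\lambda^2),$$

so $|\Delta|\Pi\ge\lambda|\Gamma|-O(\lambda^2)$. Only trains with $\Delta,\Pi\to0$ can approach $v_0$. For these, $\frac12(\varkappa\Delta^2+\Pi^2)\ge\sqrt\varkappa\,|\Delta|\Pi$ proves the upper bound in (25).

For the lower bound, take Δ near $\Delta_*=(\lambda|\Gamma|/\sqrt\varkappa)^{1/2}$. The constant matrix in (26) has eigenvalues $e^{\pm i\Delta(1+o(1))}$. It is diagonalized by a frame $1+O(\sqrt\lambda)$, and its eigenvectors have $\Pi=(1+o(1))\lambda|\Gamma|/\Delta$.

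Apply the construction of Sec. IV D with $\eta=O(\lambda^2)$, $\gamma=\lambda^{3/4}$ and an admissible rotation number $\Delta_*+O(\gamma)$. This gives an exact solution within $O(\lambda^{5/4})$ of an eigenvector. It has $\Pi=(1+o(1))\sqrt\varkappa\,\Delta$, so it saturates both inequalities above. This proves (25).

Evaluating the closed form gives $v\approx1.249-0.091\lambda$. The runs of Ref. [4] with ν = 5 and $U$ between 0.25 and 0.3 lie near this resonance. The small slope is consistent with the absence of a visible change there.

Finally, $c\to\sqrt g<v_0$ as $\lambda\to0$. Thus $v>c$ for every $g<3$ and small enough λ, and the threshold 3 in (12) is sharp.

## V. Conclusions

We have determined the optimal light cone of density correlations for the Aubry-André Bose gas in Bogoliubov theory. Its speed is never below the sound speed, and it equals the sound speed when $\nu U\ge3J+C_*\lambda$. For $\nu U<3J$ and a weak potential the front is supersonic. Its speed changes generically at order $\lambda^2$, and at order λ at the Bragg resonance. The apparent independence of λ reported in Ref. [4] is therefore only approximate.

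We have not evaluated $C_*$. Outside the regimes above, we have only the variational formula (6) and the bound (11). The results concern the quadratic Hamiltonian around a stationary condensate. They do not address quasiparticle interactions, the Bose glass of the full model, or the Loschmidt echo.
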